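# Chern classes of direct images under arbitrary finite coverings in complex cobordism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f:Y\to X$ be a finite covering and $V$ a complex vector bundle on $Y$. We express all Chern classes of $f_*V$ by transfers and norms of characteristic classes of $V$. The formula holds in complex cobordism, and hence in every complex oriented theory. Its coefficients are unique and are given without recursion. Bakuradze and Priddy treated coverings of prime degree, with recursively defined coefficients. We also solve their recursion. The solution is a quotient of two explicit series in general, and a polynomial with Stirling number coefficients in Morava $K$-theory of height at least two.

## 1. Introduction

### 1.1. Previous results

The direct image $f_*V$ is the bundle whose fibre at a point is the sum of the fibres of $V$ over its preimages.

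Suppose first that $f$ is a principal $\mathbb Z/p$-covering, with $p$ prime. Let $g$ generate the deck group, let $z$ be the Euler class of the associated line bundle on $X$, and let $\operatorname{Tr}$ be the transfer. Let $\omega_k(V)$ be the sum of the products
$$c_{i_0}(V)\cdot g^*c_{i_1}(V)\cdots (g^{p-1})^*c_{i_{p-1}}(V),$$
one for each rotation orbit of nonconstant sequences $(i_0,\dots,i_{p-1})$ with sum $k$. Its transfer does not depend on the choice of representatives.

The main theorem of Bakuradze and Priddy [BP1, Theorem 3.1] concerns a line bundle $L$. In any complex oriented theory $E$, it gives series $\delta^{(k)}(y)\in E^*(B\mathbb Z/p)[[y]]$ such that
$$\operatorname{Tr}\omega_k(L)=c_k(f_*L)+\delta^{(k)}\big(c_p(f_*L)\big),\qquad 1\le k\le p-1. \tag{1}$$
The coefficients are constructed by solving an infinite sequence of systems of equations. The strongest related results that I know are the following.

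* There is a $p$-local analogue of (1) for the symmetric group $\Sigma_p$ [BP1, Theorem 4.6].
* In Morava $K$-theory $K(s)$ with $s\ge2$, each $\delta^{(k)}$ is a polynomial of degree at most $p^s$. A closed formula is given for $k=1$, and the other polynomials are computed for $(p,s)=(3,2)$ and $(5,3)$ [BP1, §5].
* In $K(s)$, for $\mathbb Z/p$-coverings, bundles of rank $r$, and $p\nmid k$, the class $c_k(f_*V)$ differs from a transferred class by a polynomial in $c_p(f_*V),\dots,c_{rp}(f_*V)$ [BP2]. That polynomial is defined by equations in $K(s)^*B(\mathbb Z/p\times U(r))$.
* In ordinary cohomology, coverings of arbitrary degree were treated by Evens [E] and by Fulton and MacPherson [FM], using norms.

We remove the restrictions on the covering, the rank, the index $k$ and the theory simultaneously, and we compute the coefficients.

### 1.2. Notation

Base spaces are compact and homotopy equivalent to finite CW complexes, and $\dim X$ is the dimension of such a complex. Applying the results to skeleta gives them also for $X=BG$ with $G$ compact Lie, because $MU^*(BG)$ is the limit over the skeleta [La]. This includes the universal examples of [BP1].

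We work in $MU$, with formal group law $F$, and put
$$h(X)=MU^{\mathrm{even}}(X)[t],\qquad c_t=\sum_k c_kt^k .$$
Our identities pass to any ring spectrum $E$ with a ring map $MU\to E$. This includes $K(s)$ at $p=2$, where we compute in the commutative image of $MU^{\mathrm{even}}(X)$. Norms are formed in $MU$ and then mapped to $E$, so $E$ needs no power operations.

**Colourings.** The degree of a covering may vary between components and may be zero. For a finite set $I$, let $X_I\to X$ be the covering whose fibre is the set of maps from the fibre of $Y$ to $I$. We call these maps colourings. The pullback of $Y$ to $X_I$ splits as $\coprod_{i\in I}Y_i$, where $Y_i$ consists of the points of colour $i$. We write $\operatorname{Tr}_I$ for the transfer of $X_I\to X$, and omit evident pullbacks.

**Norms.** If $f$ has degree $n$, the tom Dieck–Quillen power operations give norms $N_Y:MU^{2k}(Y)\to MU^{2kn}(X)$. They are obtained by pulling back the external operation along $X\to (Y^n)_{h\Sigma_n}$. We use the following standard properties ([tD], [Q], [BMMS, Chapter VIII]).

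* **(N1)** Norms commute with base change. One has $N_\emptyset=1$ and $N_{Y\sqcup Y'}(u)=N_Y(u)N_{Y'}(u)$. In degree one the norm is the identity.
* **(N2)** $N_Y(1)=1$ and $N_Y(uu')=N_Y(u)N_Y(u')$.
* **(N3)** For $u,u'$ of equal degree, $N_Y(u+u')=\operatorname{Tr}_{\{1,2\}}\big(N_{Y_1}(u)N_{Y_2}(u')\big)$. Also $N_Y(0)=0$ if $n>0$.
* **(N4)** For Euler classes, $N_Y(e(V))=e(f_*V)$.

**Series attached to a covering.** Let $z_1,\dots,z_n$ be the Chern roots of the permutation bundle $f_*\mathbb C$. Put
$$P_Y(x)=\prod_j F(x,z_j),\qquad C_Y(x)=\prod_j\big(1+tF(x,z_j)\big).$$
Let $X^{(j)}\subset X_{\{1,\dots,j\}}$ consist of the surjective colourings, and put
$$\varepsilon(Y)=\sum_{j\ge0}(-1)^j\operatorname{Tr}_{X^{(j)}\to X}(1),$$
$$D_Y(x,y)=\operatorname{Tr}_{\{1,2\}}\big(P_{Y_1}(x)\,\varepsilon(Y_2)\,P_{Y_2}(y)\big).$$
Finally, for a partition $\lambda$, let $m_\lambda(V)$ be the monomial symmetric function of the Chern roots of $V$.

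### 1.3. New results

**Theorem 1 (all coverings and all ranks).** There are classes $\gamma_i(Y)\in h(X)$, $i\ge0$, depending only on the covering, with the following properties. They are natural under base change, and they satisfy $\gamma_i(\emptyset)=1$ and $\gamma_i(Y\sqcup Y')=\gamma_i(Y)\gamma_i(Y')$.

(a) Let $V$ have rank $r$, let $2M\ge\dim X$, and let $\Lambda$ be the set of partitions $M\ge\lambda_1\ge\dots\ge\lambda_r\ge0$. Then
$$c_t(f_*V)=\operatorname{Tr}_\Lambda\Big(\prod_{\lambda\in\Lambda}\gamma_{\lambda_1}(Y_\lambda)\cdots\gamma_{\lambda_r}(Y_\lambda)\,N_{Y_\lambda}\big(m_\lambda(V)\big)\Big). \tag{2}$$

(b) The coefficients are
$$\gamma_i(Y)=\operatorname{Tr}_{\{0,\dots,i\}}\Bigg(\prod_{a=0}^{i}\frac{C_{Y_a}(x_a)}{\prod_{b\ne a}D_{Y_a}(x_a,x_b)}\Bigg)\Bigg|_{x_0=\dots=x_i=0}. \tag{3}$$
The denominators become units once the differences $x_a-x_b$ are inverted. The transferred expression is a power series, so evaluation at zero makes sense.

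(c) The $\gamma_i$ are the only natural classes with $\gamma_i(\emptyset)=1$ for which (2) holds for all line bundles. The same is true of their images in any complex oriented theory.

For a principal $\mathbb Z/p$-covering, put $P(x)=\prod_{j=0}^{p-1}F(x,[j]z)$. Let $\sigma_k(x)$ be the $k$th elementary symmetric function of these $p$ factors. Since $P\equiv x^p \pmod z$, it is invertible in $MU^*((x))[[z]]$. Write $\operatorname{CT}$ for the coefficient of $x^0$.

**Theorem 2 (prime degree).** Let $f$ be a principal $\mathbb Z/p$-covering.

(a) The series in (1) are
$$\delta^{(k)}(y)=-\frac{\sum_{j\ge0}\operatorname{CT}(\sigma_kP^{-j})\,y^j}{\sum_{j\ge0}\operatorname{CT}(P^{-j})\,y^j}. \tag{4}$$

(b) Define series $\Phi_k$ over $MU^*[[z]]$ by
$$\prod_{a=1}^r\Big(1+t^py_a-\sum_{k=1}^{p-1}t^k\delta^{(k)}(y_a)\Big)=\sum_k t^k\,\Phi_k(b_1,\dots,b_r),$$
where $b_j$ is the $j$th elementary symmetric function of the $y_a$. For $V$ of rank $r$ and every $k$,
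$$c_k(f_*V)=\operatorname{Tr}\omega_k(V)+\Phi_k\big(N_Yc_1(V),\dots,N_Yc_r(V)\big).$$

(c) If $p\nmid k$, there is a unique series $\Psi_k$ with $\Phi_k=\Psi_k(\Phi_p,\Phi_{2p},\dots,\Phi_{rp})$, and
$$c_k(f_*V)=\operatorname{Tr}\omega_k(V)+\Psi_k\big(c_p(f_*V),\dots,c_{rp}(f_*V)\big).$$

Part (c) extends the relation of [BP2] from $K(s)$ to all complex oriented theories.

Let $S(n,j)$ denote the Stirling numbers of the second kind. Let $[k=p-1]$ be $1$ if $k=p-1$ and $0$ otherwise.

**Theorem 3 (Morava $K$-theory).** Let $s\ge2$, $q=p^{s-1}$ and $v=v_s$. Give $K(s)$ its usual orientation, with the Honda formal group law.

(a) Put $A(y)=\sum_{i=1}^{s-1}z^{q-p^i}y^{p^{i-1}}$. For $1\le k\le p-1$,
$$\delta^{(k)}(y)=[k=p-1]\,z^{p-1}+\frac1{(p-k)!}\sum_{j=1}^{k}S(p-1-k+j,\,j)\,v^{k-j+1}z^{p^s-1-j(q-1)}\,y^{q(k-j)}A(y)^j. \tag{5}$$
Over $K(s)^*(B\mathbb Z/p)$, this polynomial has degree exactly $(k-1)p^{s-1}+p^{s-2}$.

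(b) For every $n$ there is a bound $M(n,p,s)$ such that, in $K(s)$, one has $\gamma_i(Y)=0$ whenever $i>M(n,p,s)$ and $1\le\deg Y\le n$. Thus for given degree and rank, (2) is one finite formula, independent of $\dim X$.

For example, take $p=5$, $s=3$, $k=3$. Then $A=y^5+z^{20}y$, and (5) gives
$$-\delta^{(3)}=2v^3z^{100}y^{50}A+v^2z^{76}y^{25}A^2+2vz^{52}A^3 .$$
Expanding reproduces the nine terms found by computer in [BP1, §5, Example 3].

## 2. Two tools

Transfers commute with base change and composition and satisfy Frobenius reciprocity [A, Chapter 4]. Consequently, for coverings $X'$ and $X''$ of $X$,
$$\operatorname{Tr}_{X'\to X}(u')\cdot\operatorname{Tr}_{X''\to X}(u'')=\operatorname{Tr}_{X'\times_XX''\to X}(u'u''). \tag{6}$$

### 2.1. Exponential classes

An *exponential class* $\alpha$ assigns to each covering $Y\to X$ an element $\alpha(Y)\in h(X)$, naturally under base change, such that
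$$\alpha(\emptyset)=1,\qquad \alpha(Y\sqcup Y')=\alpha(Y)\alpha(Y').$$
We allow two variants. The space $Y$ may be equipped with a map to a fixed space. The values may lie in $h(X)[[x_0,\dots,x_i]]$, or in its localization at the non-zero-divisor $\Delta=\prod_{a<b}(x_a-x_b)$. Transfers extend to these rings coefficientwise.

Define
$$(\alpha\beta)(Y)=\alpha(Y)\beta(Y),\qquad (\alpha\boxplus\beta)(Y)=\operatorname{Tr}_{\{1,2\}}\big(\alpha(Y_1)\beta(Y_2)\big).$$
The next lemma is the covering-space form of the ring of exponential sequences in [S, §5.2].

**Lemma 4.** Exponential classes form a commutative ring with addition $\boxplus$. Its zero takes the value $1$ in degree zero and $0$ in positive degree. Its element $-1$ is $\varepsilon$. Finite sums are given by
$$\big(\boxplus_{i\in I}\alpha_i\big)(Y)=\operatorname{Tr}_I\prod_{i\in I}\alpha_i(Y_i).$$

*Proof.* The colouring space of $Y\sqcup Y'$ is the fibre product of those of $Y$ and $Y'$. So $\alpha\boxplus\beta$ is exponential by (6). Composition of transfers and Frobenius reciprocity give the formula for finite sums, and hence associativity. Commutativity and the claim about zero are immediate. Distributivity follows from Frobenius reciprocity, since $\alpha(Y)$ pulls back to $\alpha(Y_1)\alpha(Y_2)$.

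It remains to show that $\varepsilon$ is exponential and that $1\boxplus\varepsilon=0$. Assume $X$ is connected. Write the coverings involved as $\tilde X\times_G\Omega$, for a single finite Galois covering $\tilde X\to X$ with group $G$. By (6), the assignment $\Omega\mapsto\operatorname{Tr}_{\tilde X\times_G\Omega\to X}(1)$ defines a ring homomorphism on the Burnside ring of $G$. Elements of that ring are determined by their numbers of $K$-fixed points, for all subgroups $K\le G$.

The class $\varepsilon(Y)$ is the image of $\sum_j(-1)^j[\operatorname{Surj}(\Omega,\{1,\dots,j\})]$. With $m=|\Omega/K|$, this element has
$$\sum_j(-1)^j|\operatorname{Surj}(m,j)|=(-1)^m$$
fixed points. The equality follows by putting $u=-1$ in $u^m=\sum_j\binom uj|\operatorname{Surj}(m,j)|$. These numbers are multiplicative under disjoint union, so $\varepsilon$ is exponential.

In the same way, $(1\boxplus\varepsilon)(Y)$ is the image of an element with $\sum_{T\subset\Omega/K}(-1)^{|T|}$ fixed points. This is zero if $\Omega\neq\emptyset$. ∎

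In this ring, (N2) and (N3) say that $N$ preserves products and sums of classes of equal degree. Moreover, $D(x,y)$ is the difference of the exponential classes $P(x)$ and $P(y)$.

### 2.2. Leray–Hirsch with a permuted basis

The next lemma is a version of the known additive splitting of the cohomology of extended powers. Compare [BMMS, Chapter IX] and the remarks ending [Le, §2].

**Lemma 5.** Let $E$ be complex oriented, let $Z\to X$ be a fibre bundle with closed manifold fibres, and let $X'\to X$ be a finite covering. Let $\theta\in E^{\mathrm{even}}(X'\times_XZ)$. Suppose that, for each $o\in X$, the restrictions of $\theta$ to the spaces $\{o'\}\times Z_o$, with $o'$ over $o$, form an $E^*$-basis of $E^*(Z_o)$. Then
$$E^*(X')\to E^*(Z),\qquad u\mapsto\operatorname{Tr}_{X'\times_XZ\to Z}(u\theta)$$
is bijective.

*Proof.* We may assume that $X$ is a finite simplicial complex. The same formula defines a map over each subcomplex. The transfer is induced by a stable map compatible with subcomplexes, so these maps commute with Mayer–Vietoris sequences. Over a simplex the map is bijective by hypothesis. Now use the five lemma and induction on the number of simplices. ∎

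## 3. Proof of Theorem 1

### Step 1. Line bundles and uniqueness

Fix $M$ and put $I=\{0,\dots,M\}$. Let $Z\to X$ be the bundle whose fibre is the space of maps from the fibre of $Y$ to $\mathbb{CP}^M$. Evaluation gives a line bundle $\mathcal L$ on $Y\times_XZ$. Let $u$ be its Euler class, and put
$$\theta=\prod_{i\in I}N_{Y_i}(u^i)\in MU^{\mathrm{even}}(X_I\times_XZ).$$
Over a point of $X$, the restrictions of $\theta$ are the monomials $u_1^{i_1}\cdots u_n^{i_n}$ with exponents in $I$. They form a basis of $MU^*((\mathbb{CP}^M)^n)$. By Lemma 5 there is a unique $\kappa(Y)\in h(X_I)$ with
$$c_t(f_*\mathcal L)=\operatorname{Tr}_I\big(\kappa(Y)\theta\big). \tag{7}$$
Uniqueness has three consequences.

1. The class $\kappa(Y)$ is natural under base change.
2. On the fibre product of the colouring spaces, $\kappa(Y\sqcup Y')=\kappa(Y)\kappa(Y')$. To see this, multiply the two instances of (7) and use the Whitney formula, (6) and (N1).
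3. The class for $M+1$ restricts to the class for $M$ on the colourings that omit the colour $M+1$. Indeed, restriction to $\mathbb{CP}^M$ kills $u^{M+1}$, and hence kills all the other terms by (N3).

Define $\gamma_i(Y)$ as the pullback of $\kappa(Y)$ along the section $X\to X_I$ given by the constant colouring $i$. By 1–3, this is an exponential class, independent of $M\ge i$.

We claim that
$$\kappa(Y)=\prod_{i\in I}\gamma_i(Y_i).$$
Consider the pulled back covering $\tilde Y=\coprod_i Y_i$ of $X_I$. Its colouring space is $X_I\times_XX_I$, and its tautological colouring is the diagonal section. Pull $\kappa(\tilde Y)$ back along this section. By 1, the result is $\kappa(Y)$. The tautological colouring is constantly $i$ on $Y_i$, so by 2 the result is also $\prod_i\gamma_i(Y_i)$. This proves the claim.

A map $Y\to\mathbb{CP}^M$ is a section of $Z\to X$. Pulling back (7) along it gives, for every line bundle $L$ induced from $\mathbb{CP}^M$,
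$$c_t(f_*L)=\operatorname{Tr}_I\prod_{i\in I}\gamma_i(Y_i)\,N_{Y_i}\big(e(L)^i\big). \tag{8}$$
Every line bundle is so induced when $2M\ge\dim X$. This proves (a) for $r=1$.

For (c), suppose that classes $\gamma_i'$ also satisfy (2), and apply that formula to $\mathcal L$. Colours above $M$ contribute nothing, since $u^{M+1}=0$. Lemma 5 gives $\prod_i\gamma'_i(Y_i)=\kappa(Y)$. Restricting to constant colourings gives $\gamma_i'=\gamma_i$. This argument applies in every complex oriented theory.

### Step 2. Arbitrary rank

If $2|\lambda|>\dim X$, then $m_\lambda(V)\in MU^{2|\lambda|}(Y)=0$. So the right side of (2) does not change when $M$ is increased.

Let $Z\to X$ now be the bundle whose fibre is the product of the complete flag manifolds of the $V_y$, for $y$ in the fibre of $Y$. On $Y\times_XZ$ we have $V\cong L_1\oplus\dots\oplus L_r$. Put $u_a=e(L_a)$.

Let $J$ be the set of exponent vectors $\mathbf j$ with $0\le j_a\le r-a$. The monomials $u^{\mathbf j}$ form a basis of the cobordism of a flag manifold. Hence Lemma 5 applies to $X_J$ and $\theta=\prod_{\mathbf j\in J}N_{Y_{\mathbf j}}(u^{\mathbf j})$. On the copy of $X$ given by the constant colouring $\mathbf 0$, the map of that lemma is the pullback $MU^*(X)\to MU^*(Z)$. This pullback is therefore injective.

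We may thus assume that $V=L_1\oplus\dots\oplus L_r$, with each $L_a$ induced from $\mathbb{CP}^M$. Work in the ring of exponential classes for coverings equipped with a map $Y\to(\mathbb{CP}^M)^r$. By the Whitney formula, (8), distributivity and (N2),
$$c_t(f_*V)=\prod_{a=1}^r\Big(\boxplus_{i\in I}\,\gamma_i\,N(u_a^i)\Big)=\boxplus_{\mathbf i\in I^r}\,\gamma_{i_1}\cdots\gamma_{i_r}\,N(u_1^{i_1}\cdots u_r^{i_r}).$$
Group together the vectors $\mathbf i$ that are rearrangements of one partition $\lambda$. By distributivity and (N3), the sum becomes
$$\boxplus_{\lambda\in\Lambda}\,\gamma_{\lambda_1}\cdots\gamma_{\lambda_r}\,N\big(m_\lambda(V)\big).$$
This is (2).

### Step 3. The coefficients

Apply (8) to the covering $Y\times\mathbb{CP}^M\to X\times\mathbb{CP}^M$, with the canonical line bundle of the second factor. This is the restriction to the diagonal, which is used for prime degree in [BP1, §5]. By (N4) we obtain
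$$C_Y(x)\equiv C^M_Y(x)\pmod{x^{M+1}},\qquad\text{where } C^M(x)=\boxplus_{m=0}^M\,\gamma_mP(x)^m. \tag{9}$$
We extract $\gamma_i$ by Lagrange interpolation in the ring of exponential classes.

Over a point, $D_Y(x,y)=(x-y)^n$, since $D$ is exponential and equals $x-y$ in degree one. The classes in $h(X)$ that vanish at every point form a nilpotent ideal. Hence $D_Y(x_a,x_b)$ is a unit once $\Delta$ is inverted. Its inverse is again an exponential class.

In any commutative ring in which the differences of $y_0,\dots,y_i$ are units, one has the classical identity
$$\sum_{a=0}^i\frac{y_a^m}{\prod_{b\ne a}(y_a-y_b)}=H_{m-i}(y_0,\dots,y_i).$$
Here $H_d$ is the complete homogeneous symmetric polynomial, with $H_d=0$ for $d<0$.

Let $G(Y)$ be the expression in (3) before evaluation at zero. Let $G^M(Y)$ be the same expression with $C^M$ in place of $C$. Apply the identity in the ring of Lemma 4, with $y_a=P(x_a)$. For $M\ge i$ it gives
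$$G^M=\boxplus_{m=i}^M\,\gamma_m\,H_{m-i}\big(P(x_0),\dots,P(x_i)\big), \tag{10}$$
where $H_{m-i}$ is also evaluated in that ring. In particular, $G^M(Y)$ is a power series.

Let $\mathfrak m=(x_0,\dots,x_i)$. For a covering of positive degree, $f_*\mathbb C$ has a nowhere zero section, so $P_Y(0)=0$. Therefore $H_d(P(x_0),\dots,P(x_i))$ takes values in $\mathfrak m^d$ on coverings of positive degree. Now (10) gives
$$G^i(Y)=\gamma_i(Y),\qquad G^{M+1}(Y)\equiv G^M(Y)\pmod{\mathfrak m^{M+1-i}}.$$
So $G^M(Y)$ converges to a power series $G^\infty(Y)$ with constant term $\gamma_i(Y)$.

For the given $Y$, choose $K$ such that $\Delta^K\prod_a\prod_{b\ne a}D_{Y_a}(x_a,x_b)^{-1}$ is a power series. By (9),
$$\Delta^KG(Y)\equiv\Delta^KG^M(Y)\pmod{\mathfrak m^{M+1}}$$
for all $M$. Hence $\Delta^KG(Y)=\Delta^KG^\infty(Y)$, and so $G(Y)=G^\infty(Y)$. This proves (b) and completes the proof of Theorem 1. ∎

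**Remark.** In ordinary cohomology, $\sum_kc_k(f_*L)x^{n-k}$ is the Evens norm of $x+c_1(L)$. Expanding this norm and using (c) gives, for $n>0$,
$$\gamma_0=c_t(f_*\mathbb C),\qquad\gamma_1=t^n,\qquad\gamma_i=0\quad(i\ge2).$$
Then (2) becomes a formula of the Evens–Fulton–MacPherson type. In $MU$, infinitely many $\gamma_i$ are nonzero already in degree $p$, because the degrees in Theorem 3(a) are unbounded as $s$ grows.

## 4. Proof of Theorem 2

**Lemma 6.** Let $R$ be a commutative ring and $\mathfrak n$ an ideal with $\mathfrak n^d=0$. Let $P\in xR[[x]]$ satisfy $P\equiv x^n\pmod{\mathfrak n}$, with $n\ge1$. For $\phi\in R[[x]]$ put
$$\langle\phi\rangle=\sum_{j\ge0}\operatorname{CT}(\phi P^{-j})\,y^j\in R[[y]].$$

(i) If $\phi=\Gamma(P)$ with $\Gamma\in R[[y]]$, then $\Gamma=\langle\phi\rangle/\langle1\rangle$. In particular, $\phi$ determines $\Gamma$.

(ii) If $\phi$ and $P$ are polynomials, then $\langle\phi\rangle/\langle1\rangle$ is a polynomial. Its degree is bounded in terms of $d$, $\deg\phi$ and $\deg P$.

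*Proof.* Write $P=x^n+\nu$. In $R((x))$ we have
$$P^{-j}=\sum_{l<d}\binom{-j}{l}\nu^lx^{-n(j+l)}. \tag{11}$$
Since $P^m\in xR[[x]]$ for $m>0$, we get $\langle\Gamma(P)\rangle=\Gamma(y)\langle1\rangle$. The series $\langle1\rangle$ has constant term $1$. This proves (i).

In case (ii), formula (11) shows that $\phi P^{-j}$ contains only negative powers of $x$ once $nj>\deg\phi+d\deg P$. So $\langle\phi\rangle$ and $\langle1\rangle$ are polynomials of bounded degree. Since $\langle1\rangle\equiv1\pmod{\mathfrak n}$, its inverse is the polynomial $\sum_{l<d}(1-\langle1\rangle)^l$. ∎

For a covering of degree $n\ge1$, put $\Gamma_Y(y)=\sum_i\gamma_i(Y)y^i$. Let $M\to\infty$ in (9) and separate the constant colourings. This gives
$$C_Y(x)=\Gamma_Y\big(P_Y(x)\big)+\operatorname{Tr}^{\mathrm{nc}}\prod_i\gamma_i(Y_i)P_{Y_i}(x)^i. \tag{12}$$
Here $\operatorname{Tr}^{\mathrm{nc}}$ is the $x$-adically convergent sum of transfers over the nonconstant colourings by nonnegative integers. Every $Y_i$ occurring in it has degree less than $n$.

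Now let $f$ be a principal $\mathbb Z/p$-covering. The group $\mathbb Z/p$ acts freely on nonconstant colourings. Thus the nonconstant part of a colouring space consists of copies of $Y$, one for each rotation orbit. Over each copy the covering is trivial.

For a covering of degree one, (3) is a divided difference of $1+tx$. So $\gamma_0=1$, $\gamma_1=t$ and $\gamma_i=0$ for $i\ge2$. This determines the $\gamma_i$ on all trivial coverings. In (2), a nonconstant colouring therefore contributes only if all its colours are partitions $(1^j,0^{r-j})$, for which $m_\lambda(V)=c_j(V)$. Writing $\gamma_\lambda=\prod_a\gamma_{\lambda_a}(Y)$, we obtain
$$c_t(f_*V)=\sum_kt^k\operatorname{Tr}\omega_k(V)+\sum_\lambda\gamma_\lambda\,N_Y\big(m_\lambda(V)\big). \tag{13}$$

**Proof of (a).** Put $\tau=\operatorname{Tr}(1)$. In the same way, (12) becomes
$$C_Y(x)=\Gamma_Y\big(P(x)\big)+\tau\sum_{k=1}^{p-1}\frac1p\binom pk t^kx^k. \tag{14}$$
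The class $z$ pulls back to zero on $Y$, so it annihilates the image of $\operatorname{Tr}$. Hence $\tau P^{-j}=\tau x^{-pj}$, and so $\langle\tau x^k\rangle=0$ for $0<k<p$. Lemma 6(i) now gives
$$\Gamma_Y(y)=\frac{\langle C_Y\rangle}{\langle1\rangle}=1+t^py-\sum_{k=1}^{p-1}t^k\delta^{(k)}(y), \tag{15}$$
with $\delta^{(k)}$ defined by (4). By (N4), equation (13) for $r=1$ is then exactly (1).

Conversely, take any series that satisfies (1) universally, and apply (1) to the line bundle used in (9). This gives
$$\sigma_k(x)=\frac1p\binom pk\tau x^k-\delta^{(k)}\big(P(x)\big). \tag{16}$$
By Lemma 6(i), this equation determines the series. So (4) is the series of [BP1].

**Proof of (b).** Modulo $z$ we have $\sigma_k=\binom pkx^k$ and $P=x^p$. Thus (4) shows that $z$ divides $\delta^{(k)}$. By (15), $z$ divides $\gamma_\lambda$ whenever $\lambda_1\ge2$.

Write $m_\lambda=Q_\lambda(b_1,\dots,b_r)$ as an integer polynomial in the elementary symmetric functions. We claim that
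$$\gamma_\lambda\,N_Y\big(m_\lambda(V)\big)=\gamma_\lambda\,Q_\lambda\big(N_Yc_1(V),\dots,N_Yc_r(V)\big).$$
For $\lambda_1\le1$ this is immediate. Otherwise $z$ divides $\gamma_\lambda$. The claim then follows because $N_Y$ is multiplicative, and $zN_Y$ is additive in each degree by (N3) and $z\operatorname{Tr}=0$.

Since $\prod_a\Gamma_Y(y_a)=\sum_\lambda\gamma_\lambda m_\lambda(y_1,\dots,y_r)$, substituting the claim into (13) proves (b).

**Proof of (c).** Modulo $z$ we have $\Phi_{jp}=b_j$, and $\Phi_k=0$ for $p\nmid k$. The substitution $b_j\mapsto\Phi_{jp}$ is a continuous $MU^*[[z]]$-algebra endomorphism of $MU^*[[z,b_1,\dots,b_r]]$. It is the identity modulo $z$, so it is an automorphism. Hence $\Psi_k$ exists, is unique, and is divisible by $z$.

By (b), the difference $c_{jp}(f_*V)-\Phi_{jp}(N_Yc_1(V),\dots,N_Yc_r(V))$ is a transfer, so it is killed by $z$. We may therefore replace one of these classes by the other in the arguments of $\Psi_k$. Now (c) follows from (b). ∎

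## 5. Proof of Theorem 3

### 5.1. Finiteness for all coverings

We first prove (b), using two known facts. For $s\ge2$, the Honda law lies in $K(s)^*[x][[y]]$ [B, Theorem 2.1]. For a finite group $G$, the module $K(s)^*(BG)$ has finite rank [R]. It therefore embeds in the cohomology of a finite skeleton, and its augmentation ideal is nilpotent.

Let $\mathfrak n$ be the ideal generated by the Chern classes $c_j(f_*\mathbb C)$, $j\ge1$. The second fact, for $G=\Sigma_n$, gives a single $d$ with $\mathfrak n^d=0$ for all coverings of degree $n$. By the first fact, $P_Y$ and $C_Y$ are then polynomials in $x$ of degree bounded in terms of $n,p,s$. Also $P_Y\equiv x^n\pmod{\mathfrak n}$.

Now use induction on $n$. The last term of (12) is zero for $n=1$. For $n>1$ it is a polynomial of bounded degree, by the inductive hypothesis. Lemma 6 shows that $\Gamma_Y$ is a polynomial of bounded degree. This proves (b).

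### 5.2. The closed formula

We have $[p](z)=vz^{pq}$. Hence $z^{pq}=0$, and Quillen's formula $\tau=[p](z)/z$ gives $\tau=vz^{pq-1}$ [Q]. By [BP1, Lemma 5.3],
$$F(x,y)\equiv x+y-v\sum_{i=1}^{p-1}\frac1p\binom pi x^{q(p-i)}y^{qi}\pmod{y^{q^2}}.$$
Since $q^2\ge pq$, this computes $F(x,jz)$ exactly and shows that $[j]z=jz$.

By Lemma 6(i), it suffices to show that the polynomial (5) satisfies (16). We do this in the ring
$$\mathbb F_p[v,z,x^{\pm1}]/(z^{pq}).$$
Put
$$\beta=vx^{pq},\qquad\mu=z^{q-1}x^{-q},\qquad\ell(w)=\sum_{i=1}^{p-1}\frac{(-1)^{i-1}}{i}w^i,\qquad\phi(T)=x+T-\beta\,\ell(\mu T).$$
Since $\frac1p\binom pi\equiv(-1)^{i-1}/i\pmod p$, we have $F(x,jz)=\phi(jz)$ for $j\in\mathbb F_p$. We shall repeatedly use
$$z^{p-1}\beta\mu^p=\tau,\qquad z^p\mu^p=0,\qquad z^{p-1}\mu^{p+1}=0. \tag{17}$$

The derivation $\partial=d/dx$ kills $\beta$ and $\mu$, so $\partial(\phi(jz))=1$. As $P=\prod_j\phi(jz)$, it follows that
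$$\partial^nP=n!\,\sigma_{p-n}\qquad(1\le n\le p-1). \tag{18}$$
We compute $P$ and then differentiate it.

**Step 1. The product $P$.** Since $\mu$ is nilpotent, iterating $T\mapsto-x+\beta\ell(\mu T)$ gives a root $\xi$ of $\phi$ with $\xi\equiv-x\pmod\mu$. Write $\phi(T)=(T-\xi)U(T)$. Then
$$U(T)=1-\beta\sum_{i=1}^{p-1}\frac{(-1)^{i-1}}{i}\mu^i\,\frac{T^i-\xi^i}{T-\xi}=\sum_{m=0}^{p-2}U_mT^m.$$
Here $U_0\equiv1-\beta\mu\pmod{\mu^2}$, and $U_m\in(\mu^{m+1})$ for $m\ge1$.

The polynomial $\prod_{j\in\mathbb F_p}U(jT)$ is invariant under scaling $T$ by $\mathbb F_p^\times$, so it is a polynomial in $T^{p-1}$. Consider a term of degree $d\ge p-1$ in its expansion. Because $\deg U\le p-2$, it involves at least two factors $U_m$ with $m\ge1$. Its coefficient therefore lies in $(\mu^{d+2})$, and by (17) the term vanishes at $T=z$. Hence $\prod_jU(jz)=U_0^p$.

We also have $\prod_j(jz-\xi)=(-\xi)^p+z^{p-1}\xi$ and $-\xi U_0=\phi(0)=x$. Finally, $U_0^p\equiv1-\beta^p\mu^p\pmod{\mu^{2p}}$. Together with (17), these give
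$$P=x^p+z^{p-1}(1-\beta^p\mu^p)\,\xi. \tag{19}$$

**Step 2. The first derivative.** Put
$$w=\mu\xi,\qquad a=1+w,\qquad b=\ell'(w)=a^{p-1}-w^{p-1},$$
$$W_j=z^{p-1}\beta\mu^{p-j}a^j\qquad(0\le j\le p-1).$$
Modulo $\mu^{p-1}$ we have $a^p\equiv1$ and $b\equiv a^{-1}$. By (17), these congruences may be used as equalities in any term with the factor $z^{p-1}\mu^2$.

Differentiating $\phi(\xi)=0$ gives $\partial\xi=-(1-\beta\mu b)^{-1}$. Since $b\equiv1\pmod\mu$, equation (17) gives
$$z^{p-1}(1-\beta^p\mu^p)=z^{p-1}\big(1-(\beta\mu b)^p\big).$$
Differentiating (19) therefore yields
$$\partial P=-z^{p-1}\sum_{m=0}^{p-1}(\beta\mu b)^m.$$
For $m=1$ we have $z^{p-1}\beta\mu b=W_{p-1}-\tau x^{p-1}$. For $2\le m\le p-1$ we have $z^{p-1}(\beta\mu b)^m=\beta^{m-1}W_{p-m}$. Thus
$$\partial P=\tau x^{p-1}-z^{p-1}-\sum_{j=1}^{p-1}\beta^{p-1-j}W_j. \tag{20}$$

**Step 3. Higher derivatives.** We have $\partial a=-\mu\sum_{m\ge0}(\beta\mu b)^m$. For $1\le j\le p-1$ this gives
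$$\partial W_j=-j\sum_{m\ge0}z^{p-1}\beta^{m+1}\mu^{p-j+1+m}a^{j-1}b^m.$$
Every term has the factor $z^{p-1}\mu^2$, so we may replace $b$ by $a^{-1}$. The terms with $m\ge j$ vanish by (17). Hence
$$\partial W_j=-j\sum_{i=0}^{j-1}\beta^{j-1-i}W_i. \tag{21}$$

We claim that, for $1\le n\le p-1$,
$$\partial^nP=\partial^{n-1}\big(\tau x^{p-1}-z^{p-1}\big)-\sum_{j=1}^{p-n}S(n-1+j,\,j)\,\beta^{p-n-j}W_j. \tag{22}$$
The case $n=1$ is (20). Suppose (22) holds for some $n\le p-2$, and differentiate it using (21). For $0\le i\le p-n-1$, the coefficient of $\beta^{p-n-1-i}W_i$ is
$$\sum_{j=i+1}^{p-n}j\,S(n-1+j,\,j)=S(p,\,p-n)-S(n+i,\,i).$$
The sum telescopes because $S(n+j,j)=jS(n+j-1,j)+S(n+j-1,j-1)$.

Since $1<p-n<p$, translation acts freely on the partitions of the set $\mathbb Z/p$ into $p-n$ blocks. So $p$ divides $S(p,p-n)$. Also $S(n,0)=0$. This proves (22) for $n+1$.

Put $n=p-k$ in (22) and use (18). We get
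$$\sigma_k=\frac1p\binom pk\tau x^k-[k=p-1]\,z^{p-1}-\frac1{(p-k)!}\sum_{j=1}^kS(p-1-k+j,\,j)\,\beta^{k-j}W_j. \tag{23}$$

**Step 4. Rewriting in terms of $P$.** By (17), $\phi(jz)^p=x^p+jz^p$. Taking the product over $j$, and then further $p$th powers, gives
$$P^{p^{i-1}}=x^{p^i}-z^{p^i-p^{i-1}}x^{p^{i-1}}\qquad(i\ge2).$$
The case $i=s$ shows that $z^q\beta=z^q\,vP^q$. The sum defining $A(P)$ telescopes to
$$A(P)=x^q+z^{q-p}(P-x^p).$$
By (19) and (17), it follows that $zA(P)=z(x^q+z^{q-1}\xi)=z\,x^qa$.

By definition, $W_j=vz^{pq-1-j(q-1)}(x^qa)^j$. For $j\le p-1$, the exponent of $z$ here is at least $p+q-2\ge q$. So in $\beta^{k-j}W_j$ we may replace $x^qa$ by $A(P)$ and $\beta$ by $vP^q$. This gives
$$\beta^{k-j}W_j=v^{k-j+1}z^{pq-1-j(q-1)}P^{q(k-j)}A(P)^j.$$
Substituting into (23) shows that (5) satisfies (16). This proves the formula.

**Step 5. The degree.** The polynomial $A$ is monic of degree $q/p$. So the $j$th summand of (5) has degree at most $q(k-j)+jq/p$, which strictly decreases with $j$. The summand $j=1$ has leading coefficient $v^kz^{pq-q}/(p-k)!$. This is nonzero in $K(s)^*(B\mathbb Z/p)=K(s)^*[z]/(z^{pq})$. The degree is therefore exactly $(k-1)q+q/p$. ∎

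## References

[A] J. F. Adams, *Infinite Loop Spaces*, Annals of Mathematics Studies 90, Princeton University Press, 1978.

[B] M. Bakuradze, *Polynomial behavior of the Honda formal group law*, arXiv:1502.04152.

[BP1] M. Bakuradze and S. Priddy, *Transfer and complex oriented cohomology rings*, Algebr. Geom. Topol. 3 (2003), 473–509.

[BP2] M. Bakuradze and S. Priddy, *Transferred Chern classes in Morava K-theory*, Proc. Amer. Math. Soc. 132 (2004), 1855–1860; erratum, ibid., 2495.

[BMMS] R. R. Bruner, J. P. May, J. E. McClure and M. Steinberger, *$H_\infty$ Ring Spectra and their Applications*, Lecture Notes in Mathematics 1176, Springer, 1986.

[tD] T. tom Dieck, *Steenrod-Operationen in Kobordismen-Theorien*, Math. Z. 107 (1968), 380–401.

[E] L. Evens, *On the Chern classes of representations of finite groups*, Trans. Amer. Math. Soc. 115 (1965), 180–193.

[FM] W. Fulton and R. MacPherson, *Characteristic classes of direct image bundles for covering maps*, Ann. of Math. 125 (1987), 1–92.

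[La] P. S. Landweber, *Elements of infinite filtration in complex cobordism*, Math. Scand. 30 (1972), 223–226.

[Le] I. J. Leary, *On the integral cohomology of wreath products*, arXiv:0711.5017.

[Q] D. Quillen, *Elementary proofs of some results of cobordism theory using Steenrod operations*, Adv. Math. 7 (1971), 29–56.

[R] D. C. Ravenel, *Morava K-theories and finite groups*, Contemp. Math. 12 (1982), 289–292.

[S] S. Schwede, *Global Homotopy Theory*, Cambridge University Press, 2018; arXiv:1802.09382.
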